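\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mT}{\mathbb T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
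\DeclareMathOperator{\dv}{div}

\title{Sharp weak rates for the Euler--Maruyama scheme of\\
$\alpha$-stable SDEs with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mollified Euler scheme with $n$ steps per unit time for SDEs driven by a
symmetric non-degenerate $\alpha$-stable process, $\alpha\in(1,2)$. For
$b\in\bB^{-\beta}_{\infty,\infty}$ with $\dv b\in\bB^{-\kappa}_{\infty,\infty}$, we prove
convergence in total variation at order
$(\alpha-\beta-\kappa)/\max\{\alpha,2+2\beta-\kappa\}$. In dimension $d\ge3$ we prove a
matching worst-case lower bound, valid for every mollification scale. For $\kappa=\beta$
the order is $(\alpha-2\beta)/(2+\beta)$. It improves the order
$(\alpha-1-\beta)^2/(\alpha(\alpha-1))$ of Hao and Wu and stays away from zero up to the
critical value $\beta=\alpha-1$. Without a condition on $\dv b$, we obtain the endpoint
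order $(\alpha-1-2\beta)/\alpha$ uniformly in time. A splitting scheme reaches the order
$(\alpha-\beta-\kappa)/\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic differential equations (SDEs) whose drift is a distribution describe motion in
very rough media. Their well-posedness is now understood in many situations, for Brownian
noise \cite{DD16,CC18,HZ25,GP24} as well as for stable noise
\cite{ABM20,CM22,KP22,LZ22,HW23}. Drifts with vanishing or controlled divergence are
especially important. They model incompressible media \cite{CHT22}, and the equation
tolerates much lower regularity for them \cite{HZ25,GP24,HW23}.

This paper concerns the accuracy of the Euler--Maruyama approximation of
\begin{equation}\label{SDE}
\dif X_t=b(X_t)\dif t+\dif L_t,\qquad X_0=x\in\mR^d .
\end{equation}
Here $b\in\bB^{-\beta}_{\infty,\infty}$ with $0<\beta<\alpha-1$, and $L$ is a symmetric
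$\alpha$-stable process, $\alpha\in(1,2)$, with L\'evy measure
\[
\nu(A)=\int_0^\infty\int_{\mathbb S^{d-1}}1_A(r\omega)\,\Sigma(\mathrm d\omega)\,
\frac{\mathrm d r}{r^{1+\alpha}}
\]
for a finite symmetric measure $\Sigma$. The rotationally invariant process and the
cylindrical process, whose coordinates are independent, are both covered.

Strong rates for distributional drifts and continuous noise were obtained in
\cite{DGI22,CIP25,GHR25}. Weak rates for stable noise and function drifts can be found in
\cite{FJM25,SH25}. For stable noise and distributional drifts we know of three results.
Fitoussi, Issoglio and Menozzi \cite{FIM25} treat isotropic noise and time-dependent Besov
drifts. For $b\in\bB^{-\beta}_{\infty,\infty}$ with $\beta<(\alpha-1)/2$, they bound the
difference of the densities pointwise at every order below $(\alpha-1-2\beta)/\alpha$.
Jourdain and Menozzi \cite{JM26} keep this order for singular test functions. Hao and Wu
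\cite{HW26} obtain the same order in total variation for all non-degenerate noises. They
also treat $(\alpha-1)/2\le\beta<\alpha-1$ when $\dv b\in\bB^{-\beta}_{\infty,\infty}$, and
their estimate then gives every order below $(\alpha-1-\beta)^2/(\alpha(\alpha-1))$. All
these orders vanish at the end of the admissible range of $\beta$, and we are not aware of
lower bounds for any of them.

Our aim is to find the true order of the scheme of \cite{HW26}. We do so for a family of
assumptions that contains both cases of that paper. Two phenomena known for function drifts
turn out to persist for distributions. Information on $\dv b$ raises the order, as
Bencheikh and Jourdain \cite{BJ22} showed for bounded drifts and Brownian noise. Moreover,
the order need not vanish at criticality, as shown for Lebesgue drifts in
\cite{HLL26,JM26}.

\subsection*{Conventions and notations}
We write $A\lesssim B$ if $A\le cB$ with a constant that depends only on the parameters
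listed in the statement at hand, and $A\asymp B$ if $A\lesssim B\lesssim A$. The norm of
$L^q$ is $\|\cdot\|_q$, and $\la f,g\ra:=\int fg$. A measure is identified with its density
when it has one. The image of a measure $\mu$ under a map $F$ is $F_\#\mu$, and
$\|\mu\|_\var:=\sup_{\|\varphi\|_\infty\le1}|\int\varphi\dif\mu|$. Finally,
$a_+:=a\vee0$.

\subsection*{Organization of the paper}
Section \ref{S:prob} describes the schemes and the obstacles to a sharp estimate. The
results are stated in Section \ref{S:main}, and the analytic tools are prepared in Section
\ref{S:pre}. Upper bounds are proved in Section \ref{S:up} and lower bounds in Section
\ref{S:low}.

\section{Problem statement}\label{S:prob}

Fix a probability density $\phi\in C_c^\infty(\mR^d)$. For real $m\ge1$ put
$\phi_m:=m^d\phi(m\,\cdot)$ and $b_m:=b*\phi_m$. Let $X^m$ solve \eqref{SDE} with drift
$b_m$, and let $\bP_m(t)$ be the law of $X^m_t$. For $n\in\mathbb N$ put $h:=1/n$,
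$t_k:=kh$ and $\pi_n(t):=\lfloor nt\rfloor/n$. We consider schemes of the form
\begin{equation}\label{scheme}
Y_0=x,\qquad Y_{t_k+\tau}=F_\tau(Y_{t_k})+L_{t_k+\tau}-L_{t_k},\qquad \tau\in[0,h].
\end{equation}
\begin{itemize}
\item The \emph{Euler scheme} has $F_\tau(y)=y+\tau b_m(y)$. Its law at time $t$ is
denoted by $\bP_{m,n}(t)$.
\item The \emph{splitting scheme} takes for $F_\tau$ the flow of $\dot y=b_m(y)$. Its law
at time $t$ is denoted by $\widetilde\bP_{m,n}(t)$.
\end{itemize}

Let $\bP(t)$ be the law of $X_t$ and let $m=n^\gamma$. When
$(\alpha-1)/2\le\beta<\alpha-1$ and $b,\dv b\in\bB^{-\beta}_{\infty,\infty}$, Theorem
3.6(ii) of \cite{HW26} states that
\begin{equation}\label{old}
\|\bP(t)-\bP_{m,n}(t)\|_\var\lesssim
n^{-\frac{\alpha-1-\beta}{\alpha}+\beta\gamma}+n^{-\gamma(\alpha-1-\beta)+\eps}.
\end{equation}
The two terms balance at $\gamma=\frac{\alpha-1-\beta}{\alpha(\alpha-1)}$, which gives the
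order quoted above. Like that paper, we start from the classical representation of the weak
error through the backward Kolmogorov equation \cite{TT90}. It leads to integrals
\[
\Lambda(p,b,u):=\int_{\mR^d}p\;b\cdot\nabla u ,
\]
where $p$ is a density of the scheme and $u$ solves the Kolmogorov equation. Three issues
have to be settled.

\medskip\noindent\textbf{(1) The mollification error.}
In \cite{HW23,HZ25}, $\dv b$ serves to give a meaning to $b\cdot\nabla u$ through an
integration by parts. We use the same device quantitatively, on each dyadic piece of
$\Lambda$, so that the derivative never falls on the highest frequency of $u$. If
$\dv b\in\bB^{-\kappa}_{\infty,\infty}$, the frequencies above $m$ then contribute only
$m^{-(\alpha-\beta-\kappa)}$ (Lemma \ref{L:tri}).

\medskip\noindent\textbf{(2) The regularity of the scheme.}
This gain requires $p$ to have $\alpha-\kappa$ derivatives in $L^1$, uniformly in $m$ and
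$n$. As in \cite{BJ22,FIM25}, we estimate $p$ through its Duhamel formula. The new
ingredient is a one-step bound that retains the information on the divergence (Lemma
\ref{L:step}).

\medskip\noindent\textbf{(3) The Jacobian of the Euler step.}
The map $y\mapsto y+hb_m(y)$ changes volumes by $h\dv b_m+O(h^2m^{2+2\beta})$. The second
term is present even if $\dv b=0$, and it restricts the admissible $m$. We show that this
restriction is real, because the change of volume creates a spurious drift. For smooth
incompressible flows, the advantage of volume-preserving splitting over the Euler scheme is
well known \cite{PSZ09,WXZ17}.

\section{Main results}\label{S:main}

The following two assumptions are in force throughout.

\medskip\noindent\textbf{(ND)} $\int_{\mathbb S^{d-1}}|\omega\cdot\omega_0|\,
\Sigma(\mathrm d\omega)>0$ for all $\omega_0\in\mathbb S^{d-1}$.

\medskip\noindent\textbf{(H)} $0<\beta<\alpha-1$, $\ \beta\le\kappa\le\beta+1$,
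$\ \beta+\kappa<\alpha$, and
\[
\|b\|_\star:=\|b\|_{\bB^{-\beta}_{\infty,\infty}}
+\|\dv b\|_{\bB^{-\kappa}_{\infty,\infty}}<\infty .
\]
If $\alpha-\beta-\kappa\ge1$, the mollifier is centred: $\int y\phi(y)\dif y=0$.

\medskip
The choice $\kappa=\beta+1$ imposes nothing on $\dv b$ and requires $\beta<(\alpha-1)/2$.
The choice $\kappa=\beta$ is allowed for every $\beta<\alpha-1$. Fix $T>0$ and set
\begin{equation}\label{exponents}
\rho:=\alpha-\beta-\kappa,\qquad \lambda:=\max\{\alpha,\;2+2\beta-\kappa\},\qquad
\Theta:=(T,d,\alpha,\beta,\kappa,\Sigma,\phi).
\end{equation}

We use the next result only to identify the limit of the schemes.

\begin{proposition}[\cite{HW23}; see {\cite[Proposition 3.3 and Lemma 5.1]{HW26}}]
\label{P:wp}
Let $b\in\bB^{-\beta}_{\infty,\infty}$. Suppose that either $0<\beta<(\alpha-1)/2$, or
$(\alpha-1)/2\le\beta<\alpha-1$ and $\dv b\in\bB^{-\beta}_{\infty,\infty}$. Then
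\eqref{SDE} has a unique weak solution $X$, the drift term being the $L^2$-limit of
$\int_0^tb_m(X_r)\dif r$. For each $t>0$, $\bP_m(t)$ converges in total variation to the law
of $X_t$.
\end{proposition}

\subsection{Convergence rates}

\begin{theorem}[Upper bounds]\label{T:up}
Assume \textbf{\textup{(ND)}} and \textbf{\textup{(H)}}, with $\|b\|_\star\le R$. Then
$\bP(t):=\lim_{M\to\infty}\bP_M(t)$ exists in total variation for every $t\in(0,T]$. There
is $c=c(\Theta,R)$ such that, for all $x\in\mR^d$, $n\in\mathbb N$ and $t\in(0,T]$,
\begin{align}
\|\bP(t)-\bP_{m,n}(t)\|_\var&\le c\,t^{-(1-\kappa)_+/\alpha}\,m^{-\rho}
&&\text{if }1\le m\le n^{1/\lambda},\label{upE}\\
\|\bP(t)-\widetilde\bP_{m,n}(t)\|_\var&\le c\,t^{-(1-\kappa)_+/\alpha}\,m^{-\rho}
&&\text{if }1\le m\le n^{1/\alpha}.\label{upS}
\end{align}
Thus the Euler scheme has order $\rho/\lambda$ and the splitting scheme has order
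$\rho/\alpha$.
\end{theorem}

In both cases of Proposition \ref{P:wp}, $\bP(t)$ is the law of the weak solution. For the
remaining parameters, $\beta\ge(\alpha-1)/2$ and $\kappa>\beta$, we regard $\bP(t)$ simply
as the limit above. Taking $\kappa=\beta+1$, $\kappa=\beta$ and $\kappa=1$ in turn gives the
following statements in the setting of \cite{HW26}.

\begin{corollary}\label{C:main}
\textup{(i)} If $0<\beta<(\alpha-1)/2$, $b\in\bB^{-\beta}_{\infty,\infty}$ and
$m=n^{1/\alpha}$, then
\[
\sup_{t\le T}\|\bP(t)-\bP_{m,n}(t)\|_\var\lesssim n^{-\frac{\alpha-1-2\beta}{\alpha}}.
\]
\textup{(ii)} Let $0<\beta<\alpha-1$ and $b,\dv b\in\bB^{-\beta}_{\infty,\infty}$, with
$\phi$ centred if $\beta\le(\alpha-1)/2$. Then
\begin{align*}
\|\bP(t)-\bP_{m,n}(t)\|_\var&\lesssim t^{-\frac{1-\beta}{\alpha}}\,
n^{-\frac{\alpha-2\beta}{2+\beta}}&&\text{for }m=n^{\frac1{2+\beta}},\\
\|\bP(t)-\widetilde\bP_{m,n}(t)\|_\var&\lesssim t^{-\frac{1-\beta}{\alpha}}\,
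n^{-\frac{\alpha-2\beta}{\alpha}}&&\text{for }m=n^{\frac1\alpha},\\
\sup_{t\le T}\|\bP(t)-\bP_{m,n}(t)\|_\var&\lesssim
n^{-\frac{\alpha-1-\beta}{\alpha\vee(1+2\beta)}}
&&\text{for }m=n^{\frac1{\alpha\vee(1+2\beta)}}.
\end{align*}
\end{corollary}

\begin{remark}
Part (i) removes both the factor $n^\eps$ and the factor $t^{-(\alpha-1)/\alpha}$ from the
best bound in \cite[Example 3.7]{HW26}. In the range of \eqref{old} one has
$\frac{(\alpha-1-\beta)^2}{\alpha(\alpha-1)}\le\frac{\alpha-1-\beta}{2\alpha}$, and all
three orders in part (ii) are strictly larger than this. As $\beta\uparrow\alpha-1$, the
first of them tends to $(2-\alpha)/(1+\alpha)>0$.
\end{remark}

\begin{example}
Let $\alpha=3/2$, $\beta=1/3$ and $\dv b=0$. Estimate \eqref{old} gives the orders below
$1/27$. For the same scheme, Corollary \ref{C:main} gives $5/14$ at each positive time and
$1/10$ uniformly in time. For the splitting scheme it gives $5/9$.
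\end{example}

\subsection{Optimality}

\begin{theorem}[Lower bound]\label{T:low}
Let $d\ge3$ and $T\ge1$. Assume \textbf{\textup{(ND)}}, let $\beta,\kappa$ be as in
\textbf{\textup{(H)}}, and let $\phi$ be radial. There are $R,c,n_0>0$, depending only on
$\Theta$, with the following property. For all $n\ge n_0$ and all $m\ge1$ one can find
$b\in C_b^\infty$ with $\|b\|_\star\le R$, and $x\in\mR^d$, such that
\[
\|\bP(1)-\bP_{m,n}(1)\|_\var\ge c\,\big(m\wedge n^{1/\lambda}\big)^{-\rho}.
\]
\end{theorem}

Together, the two theorems identify the exact worst-case error of the Euler scheme:
\[
\inf_{m\ge1}\ \sup_{\|b\|_\star\le R,\;x\in\mR^d}\|\bP(1)-\bP_{m,n}(1)\|_\var
\asymp n^{-\rho/\lambda},\qquad n\ge n_0 .
\]
The drift in Theorem \ref{T:low} depends on $m$ and $n$, so optimality is meant over the
class of drifts. We do not claim optimality for $d\le2$ or for the splitting scheme. Remark
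\ref{R:FIM} gives the corresponding lower bound for the scheme of \cite{FIM25}.

\section{Preliminaries}\label{S:pre}

Besides \eqref{exponents} we use
\[
\eta:=\alpha-1-\beta\in(0,1),\qquad \sigma:=1+\beta-\kappa\in[0,1],\qquad
s:=\alpha-\kappa .
\]
These numbers satisfy
\begin{equation}\label{ident}
s=\sigma+\eta=\rho+\beta,\qquad 1+\eta=\rho+\kappa,\qquad
\sigma\vee\beta<s,\qquad 1\vee\kappa<1+\eta .
\end{equation}

\subsection{Besov spaces}

Let $\chi$ be smooth and radial, with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on
$\{|\xi|\ge3/2\}$. For $j\ge-1$ let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$. Put
$S_{-2}:=0$ and $\cR_j:=S_j-S_{j-1}$. For $q\in\{1,\infty\}$, the norm of
$\bB^a_{q,\infty}$ is
\[
\|f\|_{a,q}:=\sup_{j\ge-1}2^{aj}\|\cR_jf\|_q .
\]
We use Bernstein's inequalities and the following standard facts without further comment
(see \cite[Chapter 2]{BCD11}). For $a>0$,
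\[
\|(1-S_j)f\|_q\lesssim2^{-aj}\|f\|_{a,q},\qquad
\|S_jf\|_\infty\lesssim2^{aj}\|f\|_{-a,\infty}.
\]
For non-integer $a>0$, $\bB^a_{\infty,\infty}$ is the H\"older space $C^a$. For
$a\in[0,1]$ set
\[
[f]_a:=\|f\|_1+\sup_{z\ne0}|z|^{-a}\|f(\cdot+z)-f\|_1 .
\]
The kernels of $1-S_j$ and $\nabla S_j$ have total mass zero, so
\begin{equation}\label{nik}
\|(1-S_j)f\|_1+2^{-j}\|\nabla S_jf\|_1\lesssim2^{-aj}[f]_a .
\end{equation}
Conversely, $[f]_a\lesssim\|f\|_{a,1}$ for $a\in(0,1)$. By interpolation, for
$\theta>\sigma$,
\begin{equation}\label{interp}
[f]_\sigma\lesssim\|f\|_1^{1-\sigma/\theta}\|f\|_{\theta,1}^{\sigma/\theta}
\lesssim\|f\|_{\theta,1},\qquad
\|\nabla f\|_\infty\lesssim\|f\|_\infty^{\frac\eta{1+\eta}}
\|f\|_{1+\eta,\infty}^{\frac1{1+\eta}} .
\end{equation}
The mollified drift satisfies, for $k=0,1,2$,
\begin{equation}\label{moll}
\|b_m\|_\star\le\|b\|_\star,\qquad
\|\nabla^kb_m\|_\infty\lesssim m^{\beta+k}\|b\|_\star,\qquad
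\|\dv b_m\|_\infty\lesssim m^\kappa\|b\|_\star .
\end{equation}

\subsection{Product estimates}

Since $\beta+1-\sigma=\kappa$, the product rule and \eqref{nik} give
\begin{equation}\label{divprod}
\|\dv(S_{j+2}b\;S_ip)\|_1\lesssim2^{\kappa j}\|b\|_\star[p]_\sigma,\qquad i\in\{j-1,j\}.
\end{equation}

\begin{lemma}\label{L:prod}
Let $b\in C_b^\infty$. Then
\begin{align}
\|b\cdot\nabla u\|_{-\beta,\infty}&\lesssim\|b\|_\star\|u\|_{\theta,\infty}
&&\text{if }\theta>1\vee\kappa,\label{prodB}\\
\|\dv(bp)\|_{-\kappa,1}&\lesssim\|b\|_\star\|p\|_{\theta,1}
&&\text{if }\theta>\sigma\vee\beta.\label{prodF}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\|b\|_\star=1$. Comparing Fourier supports,
\[
\cR_j(b\cdot\nabla u)=\cR_j(S_{j+2}b\cdot\nabla S_ju)
+\sum_{i>j}\cR_j\big(\dv(S_{i+2}b\,\cR_iu)-(\dv S_{i+2}b)\,\cR_iu\big).
\]
Hence
\[
\|\cR_j(b\cdot\nabla u)\|_\infty\lesssim2^{\beta j}\|\nabla u\|_\infty
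+\sum_{i>j}(2^{j+\beta i}+2^{\kappa i})2^{-\theta i}\|u\|_{\theta,\infty}
\lesssim2^{\beta j}\|u\|_{\theta,\infty}.
\]
In the same way,
$\cR_j\dv(bp)=\cR_j\dv(S_{j+2}b\,S_jp)+\sum_{i>j}\cR_j\dv(S_{i+2}b\,\cR_ip)$. By
\eqref{divprod}, its $L^1$ norm is at most a constant times
\[
2^{\kappa j}[p]_\sigma+2^j\sum_{i>j}2^{(\beta-\theta)i}\|p\|_{\theta,1}
\lesssim2^{\kappa j}\|p\|_{\theta,1}.\qedhere
\]
\end{proof}

The next lemma is the source of the exponent $\rho$. Define
\[
N(p,u):=\|p\|_{s,1}\|\nabla u\|_\infty+[p]_\sigma\|u\|_{1+\eta,\infty}.
\]

\begin{lemma}[Trilinear estimate]\label{L:tri}
Let $p\in\bB^s_{1,\infty}$ and $u\in\bB^{1+\eta}_{\infty,\infty}$. Let $\cM$ be the
convolution with a finite signed measure. Suppose that, for some $a>\rho$, $m\ge1$ and
$A>0$, the kernel of $\cM S_j$ has $L^1$ norm at most $A\min\{1,(2^j/m)^a\}$ for all $j$.
Then each of
\[
\Lambda(\cM p,b,u),\qquad\Lambda(p,\cM b,u),\qquad\Lambda(p,b,\cM u)
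\]
whose middle argument is a bounded function is $O\big(A\,m^{-\rho}\|b\|_\star N(p,u)\big)$.
\end{lemma}

\begin{proof}
For bounded $b$ we have $\Lambda=\sum_{j\ge-1}D_j$, where
\begin{align*}
D_j(p,b,u)&:=\Lambda(S_jp,b,S_ju)-\Lambda(S_{j-1}p,b,S_{j-1}u)\\
&\;=\Lambda(\cR_jp,S_{j+2}b,S_ju)+\Lambda(S_{j-1}p,S_{j+2}b,\cR_ju).
\end{align*}
We could insert $S_{j+2}$ because the product of the two outer factors has its spectrum in
$\{|\xi|\le3\cdot2^j\}$. The first term is
$O(2^{(\beta-s)j}\|b\|_\star\|p\|_{s,1}\|\nabla u\|_\infty)$. In the second term we
integrate by parts and use \eqref{divprod}. It is then
$O(2^{(\kappa-1-\eta)j}\|b\|_\star[p]_\sigma\|u\|_{1+\eta,\infty})$. By \eqref{ident},
\[
|D_j(p,b,u)|\lesssim2^{-\rho j}\|b\|_\star N(p,u).
\]
The value of $D_j$ does not change when $S_{j+2}$ is applied to any one of its arguments.
Applying $\cM$ to an argument is therefore the same as applying $\cM S_{j+2}$. This
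multiplies all the norms of that argument by at most $A\min\{1,(2^{j+2}/m)^a\}$. Finally,
$\sum_j2^{-\rho j}\min\{1,(2^{j+2}/m)^a\}\lesssim m^{-\rho}$ because $0<\rho<a$.
\end{proof}

\subsection{Heat-kernel estimates}

Let $P_t$ and $\sL$ be the semigroup and the generator of $L$. Both are symmetric. We have
$\mE\e^{i\zeta\cdot L_t}=\e^{-t\Psi(\zeta)}$, where
\[
\Psi(\zeta)=c_\alpha\int_{\mathbb S^{d-1}}|\zeta\cdot\omega|^\alpha\,
\Sigma(\mathrm d\omega)\asymp|\zeta|^\alpha .
\]
By \cite[Lemma 3.2]{CHZ20}, the $k$-th derivatives of the density of $L_t$ have $L^1$ norm
at most $c_kt^{-k/\alpha}$, for every $k\ge0$. Taking $k=0$ and $k=4$ and using Bernstein's
inequalities, we get for $t\le T$ and $q\in\{1,\infty\}$
\begin{equation}\label{heat}
\|\cR_jP_tf\|_q\lesssim w_j(t)\|\cR_jf\|_q,\qquad w_j(t):=(1+2^{\alpha j}t)^{-2}.
\end{equation}
Note that $2^{aj}w_j(t)\le t^{-a/\alpha}$ for $a\in[0,\alpha]$. By scaling, the kernel of
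$\sL S_j$ has $L^1$ norm $O(2^{\alpha j})$. Consequently,
\begin{equation}\label{Pminus1}
\text{the kernel of $(P_t-1)S_j$ has $L^1$ norm }O\big(\min\{1,t2^{\alpha j}\}\big).
\end{equation}

We need a Schauder estimate in a form that applies to discrete and continuous time alike.

\begin{lemma}\label{L:sch}
Let $q\in\{1,\infty\}$, and let $\theta,\zeta>0$ satisfy $\theta+\zeta<\alpha$. Suppose that
a family $(f_t)_{0<t\le T}$ and a bounded measurable function $G\ge0$ satisfy, for all $j$,
$t$ and $r$,
\[
\|\cR_jf_t\|_q\le A\Big(w_j(t)+2^{\zeta j}\int_0^tw_j(t-r)G(r)\dif r\Big),\qquad
G(r)\le\sup_{r/2\le r'\le r}\|f_{r'}\|_{\theta,q}.
\]
Then $\|f_t\|_{\alpha-\zeta,q}\le c\,t^{-(\alpha-\zeta)/\alpha}$, with
$c=c(A,T,\alpha,\theta,\zeta)$.
\end{lemma}

\begin{proof}
Put $a:=(\theta+\zeta)/\alpha<1$. The first hypothesis gives
\[
\|f_t\|_{\theta,q}\le A\Big(t^{-\theta/\alpha}+\int_0^t(t-r)^{-a}G(r)\dif r\Big).
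\]
For $\omega>0$ let $Z:=\sup_t\e^{-\omega t}t^{\theta/\alpha}\|f_t\|_{\theta,q}$, which is
finite because $G$ is bounded. The second hypothesis gives
$G(r)\le2Z\e^{\omega r}r^{-\theta/\alpha}$. With $\eps:=(1-a)/2$ and $\e^{-y}\le y^{-\eps}$
we obtain
\[
Z\le A+2AZ\omega^{-\eps}\sup_{t\le T}t^{\theta/\alpha}
\int_0^t(t-r)^{-a-\eps}r^{-\theta/\alpha}\dif r\le A+c\,\omega^{-\eps}Z .
\]
Choosing $\omega$ large, we find $G(r)\lesssim r^{-\theta/\alpha}$. Next,
$2^{\alpha j}w_j(t-r)\le2/t$ for $r\le t/2$, and $\int_0^\infty2^{\alpha j}w_j=1$. Splitting
the integral at $t/2$ therefore gives
\[
2^{\alpha j}\int_0^tw_j(t-r)G(r)\dif r\lesssim t^{-\theta/\alpha}
\lesssim t^{-(\alpha-\zeta)/\alpha}.
\]
Inserting this in the first hypothesis proves the claim.
\end{proof}

\section{Weak convergence rates}\label{S:up}

In this section constants depend only on $\Theta$ and $R$. We write $B:=b_m$ and treat the
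two schemes \eqref{scheme} together. The restrictions on $m$ in Theorem \ref{T:up} read
\begin{equation}\label{S1}
hm^\alpha\le1\qquad\text{(both schemes)},
\end{equation}
\begin{equation}\label{S2}
hm^{2+2\beta}\le m^\kappa\qquad\text{(Euler scheme only)}.
\end{equation}
By \eqref{moll} and \eqref{S1}, $h\|\nabla B\|_\infty\lesssim hm^{1+\beta}\le
h^{\eta/\alpha}$. We may therefore fix $n_1=n_1(\Theta,R)$ such that
$h\|\nabla B\|_\infty\le1/2$ for $n\ge n_1$. We assume $n\ge n_1$ until the last step of the
proof.

\subsection{Regularity of the law of the scheme}

\begin{lemma}[One step]\label{L:step}
For $\sigma\vee\beta<\theta\le s$ and $0\le\tau\le h$,
\begin{align}
\|F_{\tau\#}p-p\|_1&\lesssim m^{-\theta}\|p\|_{\theta,1},\label{stepA}\\
\|F_{\tau\#}p-p\|_{-\kappa,1}&\lesssim\tau\|p\|_{\theta,1}.\label{stepB}
\end{align}
\end{lemma}

\begin{proof}
\textbf{(Step 1)} For both schemes $F_\tau$ is a diffeomorphism, and its time derivative
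satisfies $\|\dot F_\tau\|_\infty\lesssim m^\beta$. The Jacobian
$J_\tau:=\det\nabla F_\tau$ obeys
\[
J_\tau\asymp1,\qquad\|J_\tau-1\|_\infty\lesssim\tau m^\kappa .
\]
For the flow this follows from Liouville's formula and $hm^\kappa\le1$. For the Euler map it
follows from $J_\tau=1+\tau\dv B+O(\tau^2m^{2+2\beta})$ and \eqref{S2}. Hence, for
$f\in W^{1,1}$, a change of variables gives
\[
\|F_{\tau\#}f-f\|_1=\|f-J_\tau\,f\circ F_\tau\|_1
\lesssim\tau m^\kappa\|f\|_1+\tau m^\beta\|\nabla f\|_1 .
\]
Taking $f=S_jp$ and using \eqref{nik}, we get
\begin{equation}\label{smoothpart}
\|(F_{\tau\#}-1)S_jp\|_1\lesssim\tau2^{\kappa j}[p]_\sigma\qquad\text{if }2^j\ge m .
\end{equation}
Choose $j$ with $m\le2^j<2m$. Then
\[
\|F_{\tau\#}p-p\|_1\lesssim hm^\kappa[p]_\sigma+\|(1-S_j)p\|_1 .
\]
This proves \eqref{stepA}, because $hm^\kappa\le m^{-s}\le m^{-\theta}$.

\medskip\noindent\textbf{(Step 2)} We prove \eqref{stepB} for the blocks with $2^j\ge m$.
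For $f\in L^1$ we have, in the sense of distributions,
\begin{equation}\label{cont}
F_{\tau\#}f-f=-\dv\int_0^\tau F_{r\#}(f\dot F_r)\dif r .
\end{equation}
With $f=(1-S_j)p$ this yields
\[
\|\cR_j(F_{\tau\#}-1)f\|_1\lesssim2^j\tau m^\beta2^{-\sigma j}[p]_\sigma
\le\tau2^{\kappa j}[p]_\sigma .
\]
The remaining part $S_jp$ is covered by \eqref{smoothpart}.

\medskip\noindent\textbf{(Step 3)} Now let $2^j<m$. By \eqref{prodF}, it suffices to show
that
\[
E:=F_{\tau\#}p-p+\tau\dv(Bp)\quad\text{satisfies}\quad
\|\cR_jE\|_1\lesssim\tau2^{\kappa j}\|p\|_{\theta,1}.
\]
For the Euler map, take $\|\psi\|_\infty\le1$ and $f=\cR_j\psi$. Taylor's formula gives
\[
|\la\cR_jE,\psi\ra|=|\la p,\,f\circ F_\tau-f-\tau B\cdot\nabla f\ra|
\lesssim\tau^2m^{2\beta}2^{2j}\|p\|_1 .
\]
Since $\kappa<2$, condition \eqref{S2} shows that $hm^{2\beta}2^{(2-\kappa)j}\le1$, as
required.

For the flow, \eqref{cont} reads $E=-\int_0^\tau\dv\big(B(F_{r\#}p-p)\big)\dif r$. By
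\eqref{stepA}, $\|\cR_jE\|_1\lesssim\tau2^jm^{\beta-\theta}\|p\|_{\theta,1}$. This suffices,
because $2^j\lesssim2^{\kappa j}m^{(1-\kappa)_+}$ and
$\theta>\sigma\vee\beta=\beta+(1-\kappa)_+$.
\end{proof}

\begin{proposition}\label{P:fw}
The law $\mu_t$ of $Y_t$ satisfies, for $t\in(0,T]$,
\[
\|\mu_t\|_{s,1}\lesssim t^{-s/\alpha},\qquad[\mu_t]_\sigma\lesssim t^{-\sigma/\alpha}.
\]
\end{proposition}

\begin{proof}
We have $\mu_{t_k+\tau}=P_\tau F_{\tau\#}\mu_{t_k}$. By induction, with
$\tau_k:=(t-t_k)\wedge h$,
\[
\mu_t=P_t\delta_{F_{\tau_0}(x)}+\sum_{k\ge1,\;t_k<t}P_{t-t_k}
\big(F_{\tau_k\#}\mu_{t_k}-\mu_{t_k}\big).
\]
Fix $\theta\in(\sigma\vee\beta,s)$ and set
$G(r):=1_{\{r\ge h\}}\|\mu_{\pi_n(r)}\|_{\theta,1}$. This function is bounded, since for
$k\ge1$ the law $\mu_{t_k}$ is the image of a probability measure under $P_h$. Moreover,
$\pi_n(r)\ge r/2$ for $r\ge h$. By \eqref{heat}, \eqref{stepB} and the monotonicity of
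$w_j$,
\[
\|\cR_j\mu_t\|_1\lesssim w_j(t)+2^{\kappa j}\int_0^tw_j(t-r)G(r)\dif r .
\]
Lemma \ref{L:sch} with $q=1$ and $\zeta=\kappa$ gives the first bound. The second one
follows from \eqref{interp}.
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{T:up}]
Fix $M\ge m$ and $\varphi\in C_b^\infty$ with $\|\varphi\|_\infty\le1$. We estimate
$\mE\varphi(Y_t)-\mE\varphi(X^M_t)$ uniformly in $M$.

\medskip\noindent\textbf{(Step 1) The Kolmogorov equation.}
Since $b_M\in C_b^\infty$, the equation
\[
\partial_tu=\sL u+b_M\cdot\nabla u,\qquad u_0=\varphi,
\]
has a classical solution whose spatial derivatives are all bounded on $[0,T]\times\mR^d$. It
satisfies $u_t(x)=\mE\varphi(X_t^M)$, and so $\|u_t\|_\infty\le1$. Duhamel's formula reads
$u_t=P_t\varphi+\int_0^tP_{t-r}(b_M\cdot\nabla u_r)\dif r$. By \eqref{heat} and
\eqref{prodB}, Lemma \ref{L:sch} applies with $q=\infty$, $\zeta=\beta$,
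$\theta\in(1\vee\kappa,1+\eta)$ and $G(r)=\|u_r\|_{\theta,\infty}$. Together with
\eqref{interp} it gives, uniformly in $M$,
\[
\|u_t\|_{1+\eta,\infty}\lesssim t^{-(1+\eta)/\alpha},\qquad
\|\nabla u_t\|_\infty\lesssim t^{-1/\alpha}.
\]
By Proposition \ref{P:fw}, both $N(\mu_r,u_{t-r})$ and, for $r\ge h$,
$N(\mu_{\pi_n(r)},u_{t-r})$ are bounded by a constant times
\[
W(r):=r^{-s/\alpha}(t-r)^{-1/\alpha}+r^{-\sigma/\alpha}(t-r)^{-(1+\eta)/\alpha}.
\]
All four singularities are integrable, and $s+1=\sigma+1+\eta=\alpha+1-\kappa$. Hence
\begin{equation}\label{Wint}
\int_0^tW(r)\dif r\lesssim t^{(\kappa-1)/\alpha}.
\end{equation}

\medskip\noindent\textbf{(Step 2) Decomposition of the error.}
It\^o's formula for $r\mapsto u_{t-r}(Y_r)$ yields
\begin{equation}\label{ito}
\mE\varphi(Y_t)-\mE\varphi(X^M_t)=\int_0^t\Lambda(\mu_r,b_m-b_M,u_{t-r})\dif r
+\int_0^tI(r)\dif r,
\end{equation}
where
\[
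I(r):=\mE\Big[\big(\dot F_{r-\pi_n(r)}(Y_{\pi_n(r)})-B(Y_r)\big)\cdot
\nabla u_{t-r}(Y_r)\Big].
\]
By Taylor's formula, the convolution with $\phi_m-\phi_M$ satisfies the hypothesis of Lemma
\ref{L:tri} with $a=1$, and with $a=2$ if $\phi$ is centred. Under \textbf{(H)} we can thus
take $a>\rho$, and
\begin{equation}\label{mollerr}
|\Lambda(\mu_r,b_m-b_M,u_{t-r})|\lesssim m^{-\rho}W(r).
\end{equation}
On the first time step we use $|I(r)|\lesssim m^\beta(t-r)^{-1/\alpha}$. By \eqref{S1},
\begin{equation}\label{first}
\int_0^{t\wedge h}|I(r)|\dif r\lesssim m^\beta(t\wedge h)\,t^{-1/\alpha}
\le m^\beta h^{s/\alpha}t^{(\kappa-1)/\alpha}\le m^{-\rho}t^{(\kappa-1)/\alpha}.
\end{equation}

\medskip\noindent\textbf{(Step 3) The later time steps.}
Let $r=t_k+\tau<t$ with $k\ge1$ and $0\le\tau<h$. Abbreviate
\[
p:=\mu_{t_k},\qquad v:=u_{t-r},\qquad w:=\nabla P_\tau v,\qquad
C:=B\cdot\nabla P_\tau v-P_\tau(B\cdot\nabla v).
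\]
Conditioning on $Y_{t_k}$ gives
\[
I(r)=\la p,C\ra+\la F_{\tau\#}p-p,C\ra
+\big\la p,(\dot F_\tau-B\circ F_\tau)\cdot(w\circ F_\tau)\big\ra=:I_1+I_2+I_3 .
\]
We show that each of the three terms is $O(m^{-\rho}N(p,v))$.

\medskip\noindent\textbf{(Step 3.1)} Since $P_\tau$ is symmetric,
\[
I_1=\Lambda\big(p,B,(P_\tau-1)v\big)-\Lambda\big((P_\tau-1)p,B,v\big).
\]
By \eqref{Pminus1} and $\tau\le m^{-\alpha}$, Lemma \ref{L:tri} applies to $\cM=P_\tau-1$
with $a=\alpha>\rho$. Hence $|I_1|\lesssim m^{-\rho}N(p,v)$.

\medskip\noindent\textbf{(Step 3.2)} We have
$\|C\|_\infty\lesssim m^\beta\|\nabla v\|_\infty$. Estimate \eqref{stepA} with $\theta=s$
then gives
\[
|I_2|\lesssim m^{\beta-s}\|p\|_{s,1}\|\nabla v\|_\infty\le m^{-\rho}N(p,v).
\]

\medskip\noindent\textbf{(Step 3.3)} For the splitting scheme $I_3=0$. For the Euler scheme
$\dot F_\tau=B$. Conditions \eqref{S1} and \eqref{S2} imply
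\begin{equation}\label{small}
hm^{1+\beta}\le m^{-\eta},\qquad hm^\beta\le m^{-1},\qquad
hm^{\beta+\kappa}\le m^{-\rho},\qquad hm^{1+2\beta-\eta}\le m^{-\rho}.
\end{equation}
By \eqref{moll},
\begin{gather*}
|B\circ F_\tau-B|\lesssim hm^{1+2\beta},\qquad
|B\circ F_\tau-B-\tau(B\cdot\nabla)B|\lesssim h^2m^{2+3\beta},\\
|w\circ F_\tau-w|\lesssim(hm^\beta)^\eta\|v\|_{1+\eta,\infty}.
\end{gather*}
In view of \eqref{small}, it follows that
\[
I_3=-\tau\big\la pw,(B\cdot\nabla)B\big\ra+O\big(m^{-\rho}\|v\|_{1+\eta,\infty}\big).
\]
Now write $(B\cdot\nabla)B=\dv(B\otimes B)-B\dv B$. The second part contributes
$O(hm^{\beta+\kappa}\|\nabla v\|_\infty)$, which is admissible by \eqref{small}. For the
first part, note that $0<\eta<1$ and $\eta\le s$, so that
\[
[pw]_\eta\lesssim[p]_\eta\|w\|_\infty+\|p\|_1\|w\|_{C^\eta}\lesssim N(p,v).
\]
Choose $j$ with $m\le2^j<2m$. We integrate by parts in the low frequencies of $pw$ only, and
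use \eqref{nik}:
\begin{align*}
|\la pw,\dv(B\otimes B)\ra|
&\lesssim m^{1+2\beta}\|(1-S_j)(pw)\|_1+m^{2\beta}\|\nabla S_j(pw)\|_1\\
&\lesssim m^{1+2\beta-\eta}N(p,v).
\end{align*}
The last inequality in \eqref{small} now gives $|I_3|\lesssim m^{-\rho}N(p,v)$.

\medskip\noindent\textbf{(Step 4) Conclusion.}
Step 3 shows that $|I(r)|\lesssim m^{-\rho}W(r)$ for $r\ge h$. We combine this with
\eqref{Wint}--\eqref{first} and take the supremum over $\varphi$:
\[
\|\mu_t-\bP_M(t)\|_\var\lesssim t^{(\kappa-1)/\alpha}m^{-\rho}
\lesssim t^{-(1-\kappa)_+/\alpha}m^{-\rho},\qquad M\ge m .
\]
Given $m$, we can choose $n\ge n_1\vee m^\lambda$. The triangle inequality then shows that
$(\bP_M(t))_M$ is Cauchy in total variation, so $\bP(t)$ exists. Letting $M\to\infty$ proves
\eqref{upE} and \eqref{upS} for $n\ge n_1$. If $n<n_1$, then $m\le n_1$, and both estimates
follow from the trivial bound $2$ after enlarging $c$.
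\end{proof}

\section{Lower bounds}\label{S:low}

We use rapidly oscillating periodic drifts, as in homogenization. The first two coordinates
carry a fast motion. The third coordinate acquires an effective drift from it, which the
Euler scheme fails to reproduce. In this section constants depend only on $\Theta$.

\subsection{Two oscillating drifts}

Let $K\ge1$, and let $z:=K(x_1,x_2)\in\mT^2:=(\mR/2\pi\mathbb Z)^2$. For $\ell\in\{1,2\}$
and $\vartheta,\vartheta'\in[-1,1]$ define
\[
b^\ell_{\vartheta,\vartheta'}(x):=\big(\vartheta K^{-1}A_\ell V_\ell(z),\ 
\vartheta'K^\beta g_\ell(z),\ 0,\dots,0\big)\in\mR^2\times\mR\times\mR^{d-3},
\]
where
\begin{align*}
A_1&=K^\kappa,&V_1(z)&=(\cos z_1,0),&g_1(z)&=\sin z_1,&k_1&=e_1,\\
A_2&=K^{1+\beta},&V_2(z)&=(\sin z_2,\sin z_1),&g_2(z)&=\cos(z_1+z_2),&k_2&=e_1+e_2 .
\end{align*}
Here $e_1,\dots,e_d$ is the standard basis, and $\pm k_\ell$ are the frequencies of
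$g_\ell$. Put $b^\ell:=b^\ell_{1,1}$. Then $\dv b^1=-K^\kappa\sin(Kx_1)$ and $\dv b^2=0$.
Since $\kappa-1\le\beta$, we have $\|b^\ell\|_\star\le R$ with $R$ independent of $K$. With
$\hat\phi(r):=\int\cos(ry_1)\phi(y)\dif y$, radial symmetry gives
\begin{equation}\label{damp}
b^\ell*\phi_m=b^\ell_{\vartheta,\vartheta'},\qquad
\vartheta=\hat\phi(K/m),\quad\vartheta'=\hat\phi(|k_\ell|K/m).
\end{equation}

Let $Y$ be the Euler scheme with step $h=1/n$ and drift $b^\ell_{\vartheta,\vartheta'}$. We
start it from the uniform law on $[0,2\pi/K)^2\times\{0\}$, independently of $L$, and denote
its coordinates by superscripts. Set
\[
\tau:=h\Psi(Kk_\ell),\qquad\delta:=h\vartheta A_\ell,\qquad
\Delta:=\vartheta'K^\beta\,\frac{(\delta/2)^\ell}{\e^\tau-1}.
\]

\begin{lemma}[Effective drift]\label{L:eff}
There is $K_0$ such that, whenever $K\ge K_0$, $\tau\le1$ and $\xi\in(0,1]$,
\[
\big|\e^{\Psi(\xi e_3)}\,\mE\sin(\xi Y^3_1)-\xi\Delta\big|
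\lesssim\xi K^{-\eta}|\Delta|+\xi^2\big(\Delta^2+K^{2\beta-\alpha}\big).
\]
\end{lemma}

\begin{proof}
Write $g:=g_\ell$, $Z_k:=K(Y^1_{t_k},Y^2_{t_k})\in\mT^2$ and
$F(z):=z+\delta V_\ell(z)$. Then
\[
Z_{k+1}=F(Z_k)+K\big(L^1_{t_{k+1}}-L^1_{t_k},\,L^2_{t_{k+1}}-L^2_{t_k}\big),\qquad
Y^3_1=L^3_1+D,
\]
where $D:=\vartheta'K^\beta h\sum_{k<n}g(Z_k)$. We have $\tau\asymp hK^\alpha$ and
$|\delta|\le|\delta|/\tau\lesssim K^{-\eta}$. Below, $\mT^2$ carries the normalized Lebesgue
measure, and $\la\cdot,\cdot\ra$ is the bilinear pairing.

\medskip\noindent\textbf{(Step 1) A transfer operator.}
For large $K$, the map $F$ is a diffeomorphism of $\mT^2$. Its Jacobian is
$1-\delta\sin z_1$ if $\ell=1$ and $1-\delta^2\cos z_1\cos z_2$ if $\ell=2$. Therefore
\[
\|F_\#f\|_2\le(1+O(|\delta|))\|f\|_2,\qquad\|F_\#1-1\|_2\lesssim|\delta|^\ell .
\]
A Taylor expansion in $\delta$ shows, in both cases, that
\begin{equation}\label{source}
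\la1,g\circ F\ra=(\delta/2)^\ell+O(|\delta|^{\ell+1}).
\end{equation}
For $\ell=1$ the leading term is $\delta\la1,\cos^2z_1\ra$. For $\ell=2$ the first-order
term vanishes, and the second-order term is
$-\delta^2\la1,\cos(z_1+z_2)\sin z_1\sin z_2\ra$.

For $\xi\in[0,1]$ define
\[
\cQ f(z):=\e^{h\Psi(\xi e_3)}\,\mE\big[f\big(z+K(L^1_h,L^2_h)\big)\e^{i\xi L^3_h}\big].
\]
This operator multiplies $\e^{ik\cdot z}$, $k\in\mathbb Z^2\subset\mR^d$, by
$\exp(-h[\Psi(Kk+\xi e_3)-\Psi(\xi e_3)])$. Hence $\cQ1=1$. For large $K$, the $L^2$ norm of
$\cQ$ on functions of mean zero is at most $\e^{-2c_0\tau}$, for some $c_0>0$. Since
$|\nabla\Psi(\zeta)|\lesssim|\zeta|^{\alpha-1}$, the function $\cQ g-\e^{-\tau}g$ has norm
$O(\tau/K)$, and it has mean zero.

Let $\Pi:=\cQ^\top F_\#$ and $p_k:=\Pi^k1$. By independence of the increments of $L$,
\begin{equation}\label{pk}
\la p_k,f\ra=\e^{t_k\Psi(\xi e_3)}\,\mE\big[f(Z_k)\e^{i\xi L^3_{t_k}}\big].
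\end{equation}
The operator $\Pi$ preserves the mean. For large $K$, it satisfies
\begin{equation}\label{gap}
\|\Pi f\|_2\le\e^{-c_0\tau}\|f\|_2\qquad\text{if }\la1,f\ra=0 .
\end{equation}
The functions $q_k:=p_k-1$ solve $q_{k+1}=\Pi q_k+(\Pi1-1)$ with $q_0=0$. Consequently,
\begin{equation}\label{qk}
\|q_k\|_2+\|F_\#p_k-1\|_2\lesssim|\delta|^\ell/\tau .
\end{equation}

\medskip\noindent\textbf{(Step 2) First moment.}
Let $y_k:=\la p_k,g\ra=\la q_k,g\ra$. Then
\[
y_{k+1}=\e^{-\tau}\Big(y_k+\la1,g\circ F\ra+\la q_k,g\circ F-g\ra\Big)
+\la F_\#p_k-1,\ \cQ g-\e^{-\tau}g\ra .
\]
By \eqref{source} and \eqref{qk}, this becomes
$y_{k+1}=\e^{-\tau}\big(y_k+(\delta/2)^\ell(1+O(K^{-\eta}))\big)$. Since $y_0=0$,
\[
y_k=\frac{(\delta/2)^\ell}{\e^\tau-1}\big(1-\e^{-k\tau}+O(K^{-\eta})\big).
\]
Also $h\sum_k\e^{-k\tau}\lesssim h/\tau\lesssim K^{-\alpha}$. Using \eqref{pk} and the
independence of $L_1-L_{t_k}$ from the past, we get
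\begin{equation}\label{mom1}
\e^{\Psi(\xi e_3)}\,\mE\big[D\e^{i\xi L^3_1}\big]=\vartheta'K^\beta h\sum_{k<n}y_k
=\Delta\big(1+O(K^{-\eta})\big).
\end{equation}

\medskip\noindent\textbf{(Step 3) Second moment.}
We apply Step 1 with $\xi=0$, in which case $\Pi$ propagates the density of the Markov chain
$Z$. For $i\le k$ the function $gp_i$ has mean $y_i$ and bounded $L^2$ norm. By \eqref{gap},
\[
\mE[g(Z_i)g(Z_k)]=\la\Pi^{k-i}(gp_i),g\ra=y_iy_{k-i}+O\big(\e^{-c_0\tau(k-i)}\big).
\]
Summing over $i,k<n$ and using \eqref{qk}, we obtain
\begin{equation}\label{mom2}
\mE D^2\lesssim(\vartheta')^2K^{2\beta}\big(|\delta|^{2\ell}/\tau^2+h/\tau\big)
\lesssim\Delta^2+K^{2\beta-\alpha}.
\end{equation}
Finally, $\e^{i\xi Y^3_1}=\e^{i\xi L^3_1}(1+i\xi D)+O(\xi^2D^2)$, and
$\mE\e^{i\xi L^3_1}$ is real. Taking expectations and imaginary parts, we deduce the lemma
from \eqref{mom1} and \eqref{mom2}.
\end{proof}

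\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{T:low}]
\textbf{(Step 1) Reduction.}
Take $b=b^\ell$. By \eqref{damp}, Lemma \ref{L:eff} applies to the mollified Euler scheme,
with
\begin{equation}\label{Deltas}
\Delta=\frac{\vartheta^2K^{-\rho}}{2\Psi(k_1)}\,\frac{\tau}{\e^\tau-1}\quad(\ell=1),\qquad
\Delta=\frac{\vartheta^2\vartheta'\,hK^{2+3\beta-\alpha}}{4\Psi(k_2)}\,
\frac{\tau}{\e^\tau-1}\quad(\ell=2).
\end{equation}
Since $b$ is smooth, $\bP(1)$ is the law of the classical solution, which is the weak limit
of the unmollified Euler scheme. So we may put $\vartheta=\vartheta'=1$ in the lemma and let
$h\to0$ with $K$ fixed. This shows that the same estimate holds for the exact solution, with
$\Delta$ replaced by
\[
\Delta_\infty=\frac{K^{-\rho}}{2\Psi(k_1)}\quad(\ell=1),\qquad\Delta_\infty=0\quad(\ell=2).
\]
Suppose that, for constants $c_*,C_*>0$,
\begin{equation}\label{sep}
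\tau\le1,\qquad|\Delta|\le C_*K^{-\rho},\qquad|\Delta-\Delta_\infty|\ge c_*K^{-\rho}.
\end{equation}
As $\kappa\ge\beta$, we have $K^{2\beta-\alpha}\le K^{-\rho}$. The expectations of
$\sin(\xi x_3)$ at time $1$, under the scheme and under the exact solution, therefore differ
by at least
\[
\e^{-\Psi(\xi e_3)}\,\xi K^{-\rho}\big(c_*-cK^{-\eta}-c\,\xi\big),
\]
where $c$ depends only on $\Theta$ and $C_*$. Fix $\xi$ small and then $K_1\ge K_0$ large,
both in terms of $\Theta,c_*,C_*$. For $K\ge K_1$ the difference is $\gtrsim K^{-\rho}$. It
is an average over starting points, so there is $x$ with
\begin{equation}\label{concl}
\|\bP(1)-\bP_{m,n}(1)\|_\var\gtrsim K^{-\rho}.
\end{equation}

\medskip\noindent\textbf{(Step 2) The first drift.}
Let $\ell=1$. Since $\phi$ is a probability density,
\[
a_*:=\max\Big\{\sup_{r\ge1}\hat\phi(r)^2,\ \frac1{\e-1}\Big\}<1 .
\]
Let $C_*:=1/(2\Psi(k_1))$ and $c_*:=(1-a_*)C_*$, and let $K_1$ be the corresponding
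threshold from Step 1. Choose
\[
K:=\min\big\{m\vee K_1,\ (n/\Psi(k_1))^{1/\alpha}\big\}.
\]
Then $\tau\le1$, and $K\ge K_1$ for large $n$. Either $K\ge m$ or $\tau=1$, and in both cases
$\vartheta^2\tau/(\e^\tau-1)\le a_*$. Thus \eqref{sep} holds. Since
$K\lesssim m\wedge n^{1/\alpha}$, estimate \eqref{concl} gives the lower bound
$c\,(m\wedge n^{1/\alpha})^{-\rho}$. This proves the theorem if $\lambda=\alpha$ or
$m\le n^{1/\lambda}$.

\medskip\noindent\textbf{(Step 3) The second drift.}
It remains to treat $\lambda=2+2\beta-\kappa>\alpha$ and $m>n^{1/\lambda}$. Let $\ell=2$.
Fix $c_1>0$ such that $\hat\phi\ge1/2$ on $[0,2c_1]$, and choose $K:=c_1n^{1/\lambda}$. Then
$\vartheta,\vartheta'\in[1/2,1]$. Because $\lambda>\alpha$, we have $\tau\le1$ for large $n$.
Since $2+3\beta-\alpha=\lambda-\rho$, formula \eqref{Deltas} gives
\[
\Delta\asymp hK^{\lambda-\rho}=c_1^\lambda K^{-\rho},\qquad\text{while }\Delta_\infty=0 .
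\]
So \eqref{sep} holds with constants depending only on $\Theta$. For large $n$, \eqref{concl}
gives the lower bound $c\,n^{-\rho/\lambda}$.
\end{proof}

\begin{remark}\label{R:FIM}
When $\tau=1$, Step 2 uses only that both waves of $b^1$ are multiplied by the same number
$\vartheta\in[-1,1]$. The lower bound $c\,n^{-\rho/\alpha}$ therefore holds for the Euler
scheme in which $b_m$ is replaced by the convolution of $b$ with any symmetric probability
measure. At grid times, the scheme of \cite{FIM25} is of this form, with drift
$h^{-1}\int_0^hP_rb\dif r$. Taking $\kappa=\beta+1$, we see that for $d\ge3$ its worst-case
order on balls of $\bB^{-\beta}_{\infty,\infty}$ cannot exceed $(\alpha-1-2\beta)/\alpha$
either.
\end{remark}

\end{document}
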